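\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BP}{\mathbb P}
\newcommand{\BG}{\mathbb G}
\newcommand{\BS}{\mathbb S}
\newcommand{\sO}{\mathcal O}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sV}{\mathcal V}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\ared}{\mathfrak{aut}_{\rm red}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
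\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}

\title[Fano manifolds with big reductive groups]{Fano manifolds of Picard number one with big reductive groups of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $n$-dimensional Fano manifolds of Picard number one which carry a faithful action of a reductive group of dimension greater than $4n$. Nothing is assumed about their minimal rational tangents or about the existence of an open orbit. Besides rational homogeneous spaces and odd symplectic Grassmannians, the list consists of Kronecker moduli spaces and five series of isotropic subvarieties of them. The list becomes incomplete if $4$ is replaced by any smaller constant. It follows that the nonzero limits of $\dim\ared(X)/n^2$, as $n\to\infty$, are exactly the numbers $1/k^2$ and $1/(2k^2)$ with $k$ a positive integer.
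\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n$ and Picard number one, and let $\aut(X)=H^0(X,T_X)$. One expects that $\aut(X)$ is big only when $X$ is very special. Hwang and Mok \cite{HM} proposed the bound $\dim\aut(X)\le n^2+2n$, and proved it under conditions on the variety of minimal rational tangents (VMRT). For a smooth, irreducible and non-degenerate VMRT, Fu, Ou and Xie \cite{FOX} showed that only $\BP^n$, $\Q^n$ and $\Gr(2,5)$ satisfy $\dim\aut(X)>n(n+1)/2$. They suggested that the possible dimensions are separated by large gaps.

Without a condition on the VMRT, the unipotent radical of $\Aut(X)$ obeys no polynomial bound (see Remark \ref{r.sharp}). We therefore study the Lie algebra $\ared(X)$ of a maximal reductive subgroup. It is all of $\aut(X)$ when $X$ is K\"ahler--Einstein, by Matsushima's theorem. For this algebra we remove every assumption on the VMRT and replace the quadratic threshold by a linear one.

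To state the result, let $A,B,M$ be vector spaces of dimensions $a,b,m$, with $a$ and $b$ coprime. We view $\Phi\in A\otimes B\otimes M$ as an $a\times b$ matrix with entries in $M$. The \emph{Kronecker moduli space} is
$$K_m(a,b)=\BP(A\otimes B\otimes M)\git(\SL(A)\times\SL(B)).$$
Put $\Sigma_1=\Sym^2$, $\Sigma_2=\wedge^2$ and $E_{ij}=\Sigma_iA\otimes\Sigma_jB$ for $i,j\in\{1,2\}$. Let $\beta$ be a non-degenerate bilinear form on $M$, symmetric if $i=j$ and skew-symmetric otherwise. The subvariety
$$K^{ij}_m(a,b)\subset K_m(a,b)$$
is defined by the vanishing of the $E_{ij}$-component of $\beta(\Phi,\Phi)\in(A\otimes B)^{\otimes2}$. For $a=1$ these constructions give the Grassmannian $\Gr(b,m)$ and its orthogonal and symplectic versions $\OG(b,m)$ and $\IG(b,m)$. For odd $m$, we write $\IG(b,m)$ for the odd symplectic Grassmannian, given by a skew form of corank one.

In the following table, $m>2ab$ in the first row and $m\ge6ab$ in the others, with $a=1$ in the second and third rows.

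\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}
\hline
$X$ & $n$ & index & $\ared(X)$\\ \hline
$K_m(a,b)$ & $abm-a^2-b^2+1$ & $m$ & $\mathfrak{sl}_m$\\ \hline
$\OG(b,m)$ & $bm-\frac{b(3b+1)}2$ & $m-b-1$ & $\mathfrak{so}_m$\\ \hline
$\IG(b,m)$, $b\ge2$ & $bm-\frac{b(3b-1)}2$ & $m-b+1$ & $\mathfrak{sp}_m$ or $\mathfrak{sp}_{m-1}\oplus\C$\\ \hline
$K^{22}_m(2,b)$, $b\ge3$ odd & $2bm-\frac{b(3b-1)}2-3$ & $m-\frac{b-1}2$ & $\mathfrak{so}_m$\\ \hline
$K^{21}_m(2,b)$, $b\ge3$ odd & $2bm-\frac{b(3b+1)}2-3$ & $m-\frac{b+1}2$ & $\mathfrak{sp}_m$\\ \hline
$K^{12}_m(2,3)$ & $6m-21$ & $m-3$ & $\mathfrak{sp}_m$\\ \hline
$K^{22}_m(3,4)$ & $12m-42$ & $m-3$ & $\mathfrak{so}_m$\\ \hline
$K^{22}_m(3,5)$ & $15m-63$ & $m-4$ & $\mathfrak{so}_m$\\ \hline
\end{tabular}
\end{center}
\medskip

Up to exchanging $A$ and $B$, the last seven rows correspond to the solutions of
\begin{equation}\label{e.ineq}
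\frac ia+\frac jb>1,\qquad i\le a,\quad j\le b,\quad \gcd(a,b)=1.
\end{equation}

\begin{theorem}\label{t.main}
Let $X$ be a Fano manifold of Picard number one and dimension $n$. Then $\dim\ared(X)>4n$ if and only if $X$ is isomorphic to one of the following:
\begin{itemize}
\item[(a)] a spinor variety $\BS_r=D_r/P_r$ with $r\ge5$, or one of $E_6/P_1$, $E_7/P_7$, $E_7/P_1$, $E_8/P_8$;
\item[(b)] a variety in the table for which the Lie algebra in the last column has dimension greater than $4n$.
\end{itemize}
\end{theorem}

For fixed $a$ and $b$, the inequality in (b) holds for all large $m$, so every series occurs.

\begin{remark}\label{r.sharp}
The horospherical manifold of type $(B_r,\omega_{r-1},\omega_r)$, $r\ge3$, has Picard number one and dimension $n=r(r+3)/2$. By Pasquier \cite{Pa}, its automorphism group has reductive part $\mathfrak{so}_{2r+1}\oplus\C$ and a unipotent radical of dimension $2^r$. So it is neither in (a) nor in the table, while $\dim\ared(X)/n$ tends to $4$. In this sense the constant $4$ is optimal. Theorem \ref{t.main} says nothing about manifolds whose group is big only because of its unipotent radical, and so it does not formally contain the theorem of \cite{FOX}.
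\end{remark}

The gaps can now be described asymptotically.

\begin{corollary}\label{c.gaps}
The limits of $\dim\ared(X)/n^2$, along sequences of Fano manifolds of Picard number one with $n\to\infty$, are exactly $0$ and the numbers $1/k^2$ and $1/(2k^2)$ with $k\ge1$ an integer, that is
$$1,\ \tfrac12,\ \tfrac14,\ \tfrac18,\ \tfrac19,\ \tfrac1{16},\ \tfrac1{18},\ \dots$$
\end{corollary}

We deduce Theorem \ref{t.main} from a statement in which $\dim X$ plays no role.

\begin{theorem}\label{t.orbits}
Let a simple algebraic group $G$ act non-trivially on a Fano manifold $X$ of Picard number one. Suppose that the orbits of a maximal unipotent subgroup of $G$ have dimension less than $\frac14\dim G$. Then $X$ is in the table or is one of the varieties in Theorem \ref{t.main}\,(a).
\end{theorem}

Earlier classifications for simple groups, by Andreatta \cite{An} and Watanabe \cite{Wa}, allow any Picard number, but require $\dim X$ to exceed the smallest dimension of a flag variety of $G$ by at most two. Pasquier \cite{Pa} treats horospherical and two-orbit manifolds of Picard number one, and Ghirlanda and Hausen \cite{GH} bound the rank of $\Aut(X)$. The properties of $K_m(a,b)$ in the table are known (\cite{Ki}, \cite{FRS}, \cite{BBFR}). The idea that an action of a big classical group is modelled on a multiple of the standard representation comes from the theory of compact transformation groups (\cite{HH}, \cite{Da}).

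The proof does not use rational curves. For classical $G$, the local structure theorem gives a rational map from $X$ to a Grassmannian, or to a product of two. This map is affine because the Picard number is one. Luna's slice theorem then presents $X$ as the quotient of a complete intersection by an unknown reductive group $H$. Smoothness of $X$ forces $H$ to act freely, and this condition on weights determines $H$. Finally the Jacobian criterion determines the equations, and produces \eqref{e.ineq}.

\medskip
{\em Convention:} We work over $\C$. Simple groups are taken simply connected, and roots are numbered as in Bourbaki. For an affine $H$-variety $\sZ$ and a character $\chi$, we write $\sZ\git_\chi H$ for the Proj of the ring of semi-invariants of weights $\chi^d$, $d\ge0$, and $\sZ^{ss}$ for the semistable locus.

\section{Isotropic Kronecker moduli spaces}

We begin with notation for the rest of the paper. Let $G$ be $\SL(V)$, $\Spin(V)$ or $\Symp(V)$, and let $N=\dim V$. Let $E=E_1\oplus E_2$ be a vector space of dimension $k=k_1+k_2\ge1$, where $E_2=0$ unless $G=\SL(V)$. We assume
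\begin{equation}\label{e.range}
N\ge\max(k+3,\,2k+1)\ \text{ if }G=\SL(V),\qquad N\ge6k\ \text{ otherwise.}
\end{equation}
Put
$$\Gamma=\GL(E_1)\times\GL(E_2),\qquad \sV=(E_1\otimes V)\oplus(E_2\otimes V^*).$$
An element $\phi\in\sV$ is a pair of maps $\phi_1:E_1^*\to V$ and $\phi_2:E_2^*\to V^*$. The open set $\sV^\circ$ where both are injective is a principal $\Gamma$-bundle over
$$\BG=\Gr(k_1,V)\times\Gr(k_2,V^*).$$
The invariant pairing gives the \emph{Gram map} $\gamma:\sV\to\sQ$, where $\sQ$ is $E_1\otimes E_2$, $\Sym^2E$ or $\wedge^2E$ respectively.

\begin{lemma}\label{l.gram}
The map $\gamma:\sV^\circ\to\sQ$ is smooth and surjective, and its fibers are $G$-orbits with connected stabilizers. In every fiber of $\gamma:\sV\to\sQ$, the complement of $\sV^\circ$ has dimension at most $\dim\sV-\dim\sQ-4$.
\end{lemma}

\begin{proof}
The first statement is Witt's theorem, or its analogue for the pairing of $V$ with $V^*$. A stabilizer is an extension of a group $\SL_d$, $\Spin_d$ or $\Symp_d$ with $d\ge3$ by a unipotent group, so it is connected.

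A point of a fiber with a kernel of dimension $s\ge1$ is given by this kernel and an injective map on the quotient with prescribed Gram matrix. For $\Spin(V)$ and $\Symp(V)$, the dimension of the set of such points falls short of $\dim\sV-\dim\sQ$ by at least $sN-s(k-s)-sk\ge N-2k+1$. For $\SL(V)$, with $s=s_1+s_2$, it falls short by at least
$$sN-s_1(k_1-s_1)-s_2(k_2-s_2)-s_1k_2-s_2k_1\ge N-k+1.$$
Both numbers are at least $4$.
\end{proof}

We will use the Kempf--Ness criterion in the form given by King (\cite{Ki}, Section 6). Let a reductive group $H$ act on a vector space with a Hermitian metric invariant under a maximal compact subgroup. Define $\mathsf m(z)\in\fh^*$ by $\mathsf m(z)(\xi)=\langle\xi z,z\rangle$. Then an orbit meets $\mathsf m^{-1}(d\chi)$ if and only if it is a closed orbit of the $\chi$-semistable locus. For trivial $\chi$, this says that an orbit meets $\mathsf m^{-1}(0)$ if and only if it is closed.

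Let $H_{a,b}$ be the image of $\GL(A)\times\GL(B)$ in $\GL(A\otimes B)$, and let $\chi=\det(A\otimes B)$. Then $K_m(a,b)=(A\otimes B\otimes M)\git_\chi H_{a,b}$. Since $a$ and $b$ are coprime, $\chi$ generates the character group, and $H_{a,b}$ acts on the semistable locus freely with closed orbits \cite{Ki}. The weight lattice is
\begin{equation}\label{e.lattice}
\Lambda=\Big\{(x;y)\in\Z^a\times\Z^b\ \Big|\ \sum x_p=\sum y_q\Big\}.
\end{equation}
The weights of $A\otimes B$ are $\omega_{pq}=(\epsilon_p;\epsilon_q)$, and $\chi$ is a positive multiple of
$$\theta=(\tfrac1a,\dots,\tfrac1a;\tfrac1b,\dots,\tfrac1b).$$

\begin{lemma}\label{l.pattern}
Let $v_{pq}\in M$, for $1\le p\le a$ and $1\le q\le b$, be linearly independent.
\begin{itemize}
\item[(1)] The matrix $(v_{pq})$ is semistable.
\item[(2)] If $i/a+j/b\le1$, there is a semistable matrix $(t_{pq}v_{pq})$ with $t_{pq}=0$ whenever $p\le i$ and $q\le j$.
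\item[(3)] If $a,b\ge2$, there is a semistable matrix $(t_{pq}v_{pq})$ with $t_{12}=t_{21}=0$. This remains true if $v_{22}$ is replaced by $v_{11}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a metric for which the $v_{pq}$ are orthonormal. In all cases two entries in the same row or column are orthogonal. Hence $\mathsf m(t_{pq}v_{pq})$ vanishes on the root spaces and equals $\sum|t_{pq}|^2\omega_{pq}$. It suffices to find numbers $|t_{pq}|^2$ with row sums $1/a$ and column sums $1/b$.

For (1), take them all equal. For (2), cut the matrix after row $i$ and column $j$, and spread the masses $0$, $i/a$, $j/b$ and $1-i/a-j/b$ evenly over the upper left, upper right, lower left and lower right blocks. For (3), start from (1) and move the masses at $(1,2)$ and $(2,1)$ to $(1,1)$ and $(2,2)$.
\end{proof}

\begin{proposition}\label{p.examples}
The varieties in the table are Fano manifolds of Picard number one, with the stated invariants. Except for the odd symplectic Grassmannians, they satisfy $\aut(X)=\ared(X)$.
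\end{proposition}

\begin{proof}
For odd symplectic Grassmannians see \cite{Mi}. Write $H=H_{a,b}$ and $E=A\otimes B$. Let $X=K^{ij}_m(a,b)$, with \eqref{e.ineq} and $m\ge6ab$. Let $\sZ\subset E\otimes M$ be the cone defined by the quadrics $\xi\otimes\beta$, for $\xi\in E_{ij}^*$.

We first show that these equations are transverse along $\sZ^{ss}$. Suppose that $d(\xi\otimes\beta)$ vanishes at a semistable point $\Phi$, with $\xi\ne0$. Write $\Phi=\sum u_t\otimes m_t$ in an orthonormal basis $(m_t)$ of $M$. As $\beta$ is non-degenerate, we have $\xi(u_t,\cdot)=0$ for all $t$. After moving $(\Phi,\xi)$ by $H$, we may assume $\mathsf m(\Phi)=\theta$. This means that the operator $\sum u_tu_t^*$ on $A\otimes B$ has partial traces $\frac1a\mathrm{Id}_A$ and $\frac1b\mathrm{Id}_B$. We may also write $\xi=\langle\cdot,\eta\rangle$ with a unit vector $\eta\in E_{ij}\subset E\otimes E$.

Let $\sigma_A$ exchange the first two factors of $A^{\otimes3}$, and define $\sigma_B$ likewise. The Hermitian form of the operator $1-i\sigma_A$ is non-negative on $A\otimes\Sigma_iA$. This is clear for $i=1$. For $i=2$, the form is three times the squared norm of the projection to $\wedge^3A$. The same holds for $1-j\sigma_B$, and a tensor product of non-negative forms is non-negative. Therefore
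$$0\le\sum_t\big\langle(1-i\sigma_A)(1-j\sigma_B)(u_t\otimes\eta),\,u_t\otimes\eta\big\rangle=1-\frac ia-\frac jb.$$
Indeed $\sigma_A$ and $\sigma_B$ contribute $1/a$ and $1/b$, by the values of the partial traces. The product $\sigma_A\sigma_B$ exchanges the first two factors of $E^{\otimes3}$, and contributes $0$ because $\eta\perp u_t\otimes E$. This contradicts \eqref{e.ineq}. So $\sZ^{ss}$ and $X$ are smooth of the expected dimension.

By Lemma \ref{l.gram} with $V=M$, the cone $\sZ$ is an irreducible complete intersection, and the set $\sZ^\circ$ of matrices in $\sZ$ with independent entries has a complement of codimension at least $4$. This set is smooth, and it lies in $\sZ^{ss}$ by Lemma \ref{l.pattern}. A complete intersection which is regular in codimension $3$ is locally factorial (\cite{SGA}, XI 3.14), so the graded ring $\sO(\sZ)$ is factorial. Its units are constant. Hence $\Pic(X)$ is the character group $\Z\chi$. By adjunction, $-K_X$ corresponds to $(m-2\dim E_{ij}/ab)\chi$.

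Let $\pi:\sZ^\circ\to X$ be the quotient map, and consider the exact sequence
$$0\to\fh\otimes\sO\to T_{\sZ^\circ}\to\pi^*T_X\to0.$$
We have $H^1(\sZ^\circ,\sO)=0$, since $\sZ$ is Cohen--Macaulay and $\sZ\setminus\sZ^\circ$ has codimension at least $3$. Thus $\aut(X)$ is the space of $H$-invariant derivations of $\sO(\sZ)$, modulo the Euler derivation. Such a derivation has degree zero. So it comes from an element of $\mathrm{End}_H(E\otimes M)=\mathfrak{gl}(M)$ which preserves the line $\C\beta$. This gives $\aut(X)=\mathfrak{so}_m$ or $\mathfrak{sp}_m$.

For $K_m(a,b)$ the same arguments apply to $\sZ=E\otimes M$, in which $\sZ\setminus\sZ^\circ$ has codimension $m-ab+1\ge3$.
\end{proof}

\begin{remark}
For $a,b\ge2$ these manifolds are not homogeneous, since by Lemma \ref{l.pattern} the dimension of the span of the entries is not constant. The manifold $K^{22}_m(2,b)$ does not even have an open orbit. Indeed the Gram map $\sZ^\circ\to E_{11}$ is surjective and $\mathrm{SO}_m$-invariant, and $\dim E_{11}>\dim H_{2,b}$.
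\end{remark}

\section{Actions of big classical groups}

We keep the notation $G,V,E,\Gamma,\sV,\BG$ and the assumption \eqref{e.range}. For $U=(U_1,U_2)\in\BG$, let $\fg(U)\subset\fg$ be the subalgebra of elements which annihilate $U_1$ and $U_2$. This section proves the following result.

\begin{theorem}\label{t.classical}
Let $G$ act on a Fano manifold $X$ of Picard number one. Suppose that there is a $G$-equivariant rational map $f:X\dashrightarrow\BG$ such that $\fg(f(x))\subset\fg_x$ for general $x$. Then $X$ is in the table.
\end{theorem}

We assume these hypotheses until the end of the section. The first step presents $X$ as a quotient.

\begin{lemma}\label{l.quotient}
There are a connected reductive subgroup $H\subset\Gamma$ with one-dimensional center, an $H$-module $W$ and an equivariant polynomial map $\mu:W\to\sQ$ with $\mu(0)=0$, such that
$$\sZ=\{(w,\phi)\in W\oplus\sV\mid\gamma(\phi)=\mu(w)\}$$
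is a normal complete intersection of codimension $\dim\sQ$, with $\sO(\sZ)^H=\C$ and $X\simeq\sZ\git_\chi H$, where $\chi=\det E$.
\end{lemma}

\begin{proof}
Let $X^\circ$ be the domain of definition of $f$. Its complement has codimension at least $2$. The map $f$ is not constant, since $G$ has no fixed point in $\BG$. So $f^*\sO(1,1)$ extends to an ample line bundle on $X$. The preimage in $X^\circ$ of the complement of a hyperplane section of $\BG$ is the non-vanishing locus in $X$ of a section of this bundle. Hence $f:X^\circ\to\BG$ is an affine morphism.

Let $\widetilde X=X^\circ\times_{\BG}\sV^\circ$. The condition $\fg(f(x))\subset\fg_x$ is closed, and the stabilizers $G_\phi$ are connected. So $G_\phi$ fixes $(x,\phi)$ for every $(x,\phi)\in\widetilde X$. By Lemma \ref{l.gram}, the map
$$G\times\widetilde X\to\widetilde X\times_{\sQ}\sV^\circ,\qquad(g,(x,\phi))\mapsto((x,\phi),g\phi)$$
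is smooth and surjective. The action map $G\times\widetilde X\to\widetilde X$ is constant on its fibers, so it factors through it. This is a descent datum for the affine morphism $\widetilde X\to\sV^\circ$ along the smooth covering $\sV^\circ\to\sQ$. Therefore
$$\widetilde X=Y\times_{\sQ}\sV^\circ$$
for an affine $\Gamma$-variety $Y$ over $\sQ$. The variety $Y$ is smooth and irreducible, and $\sO(Y)^\Gamma\subset\sO(X^\circ)=\C$.

By Luna \cite{Lu}, a smooth affine $\Gamma$-variety with only constant invariants is of the form $\Gamma\times_HW$, with $H$ reductive and $W$ an $H$-module. Let $\mu$ be the restriction of $Y\to\sQ$ to $W$. Then $\sZ^\circ=W\times_\sQ\sV^\circ$ is a principal $H$-bundle over $X^\circ$. By Lemma \ref{l.gram}, $\sZ^\circ$ is smooth and irreducible, and $\sZ$ is a complete intersection in which $\sZ\setminus\sZ^\circ$ has codimension at least $4$. So $\sZ$ is normal and $\sO(\sZ)=\sO(\sZ^\circ)$. The character $\chi$ corresponds to $f^*\sO(1,1)$. This gives $\sO(\sZ)^H=\C$ and $X\simeq\sZ\git_\chi H$.

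The group $H$ is connected, because $X^\circ$ is simply connected and $\sZ^\circ$ is connected. An invertible function on $\sZ^\circ$ is constant on $G$-orbits, so it comes from $W$ and is constant. Hence the character group of $H$ embeds in $\Pic(X^\circ)=\Z$. As $\chi$ is non-trivial on $H$, the center of $H$ has dimension one.

Finally, $\sZ$ has a unique closed $H$-orbit. It is $G$-stable and lies in the non-empty closed subset $\{w=0\}$. The images of $\phi_1$ and $\phi_2$ are constant along an $H$-orbit, so on this orbit they are $G$-stable, hence zero. Thus $(0,0)\in\sZ$, that is $\mu(0)=0$.
\end{proof}

The next two lemmas use the smoothness of $X$ along the base locus of $f$.

\begin{lemma}\label{l.singular}
Let $K$ be a reductive group and $E'$ a $K$-module of dimension $e\ge1$, such that $(E')^K=0$ and $\det E'$ has finite order. If $\dim V'=e+2$, then $(E'\otimes V')\git K$ is singular at the origin.
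\end{lemma}

\begin{proof}
Otherwise the graded ring of invariants is a polynomial ring, and the quotient is a polynomial representation of $\GL(V')$. It is non-zero, since a power of a maximal minor is invariant. It has no summand of degree one, since $(E')^K=0$. So there is a surjective $\GL(V')$-equivariant map from $E'\otimes V'$ onto a non-zero Schur module $S_\lambda V'$ with $|\lambda|\ge2$.

Write $V'=V''\oplus\C^2$, and grade $S_\lambda V'$ by the degree in $\C^2$. Every point of $E'\otimes V'$ can be moved into $E'\otimes V''$, whose image has degree $0$. So $\GL(V')\times S_\lambda V''\to S_\lambda V'$ is surjective, and its differential is surjective at some point $(1,v)$. The image of this differential lies in degrees $0$ and $1$. But $S_\lambda V'$ has a vector of degree $\lambda_1+\lambda_2\ge2$, a contradiction.
\end{proof}

\begin{lemma}\label{l.free}
The group $H$ acts freely on $\sZ^{ss}$, and $\sZ^{ss}$ is smooth.
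\end{lemma}

\begin{proof}
Let $z=(w,\phi)$ have a closed orbit in $\sZ^{ss}$. Its stabilizer $K$ is reductive. Suppose that $K\ne1$. Exchanging $V$ and $V^*$ if necessary, we may assume that $K$ acts non-trivially on $E_1$. Write $E_1=E_1^K\oplus E'$ and $e=\dim E'$, so that $\phi_1\in E_1^K\otimes V$. As $z$ is semistable, $\chi|_K$ has finite order. The character group of $H$ has rank one, so $\det E'=\det E_1|_K$ also has finite order.

There is a subspace $V'\subset V$ of dimension $e+2$, meeting the image of $\phi_1$ trivially, such that $z+E'\otimes V'\subset\sZ$. For $\SL(V)$, take it in the annihilator of the image of $\phi_2$; this is possible since $N-k_2-(k_1-e)\ge e+3$. In the other cases, the image of $\phi$ lies in a non-degenerate subspace of dimension at most $2(k-e)$. Its orthogonal complement has dimension at least $2e+4$, and we take $V'$ isotropic in this complement.

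Choose a projection $V\to V'$ which kills the image of $\phi_1$. It gives a $K$-equivariant linear projection $p:W\oplus\sV\to E'\otimes V'$ which kills $z$ and $\fh z$. Let $\mathcal N$ be a $K$-stable complement of $\fh z$ containing $E'\otimes V'$, and put $S=\sZ\cap(z+\mathcal N)$. By the slice theorem \cite{Lu}, $S\git K$ is \'etale locally isomorphic to $X$ at the image of $z$, hence smooth there. The maps $v\mapsto z+v$ and $p$ exhibit $(E'\otimes V')\git K$ as a retract of $S\git K$. Formal smoothness passes to retracts, and this contradicts Lemma \ref{l.singular}.

So all closed orbits in $\sZ^{ss}$ are free. Then every orbit is closed in $\sZ^{ss}$, and $\sZ^{ss}\to X$ is a principal bundle.
\end{proof}

Fix a maximal torus $T\subset H$, with character lattice $\Lambda$. Let $\Omega\subset\Lambda$ be the set of weights of $E$. Let $\deg:\Lambda\to\Z$ be the restriction to the connected center, with $\deg\chi>0$, and put $\theta=\chi/\deg\chi$. We call $\nu\in\Lambda$ \emph{admissible} if $\nu\in\Omega$, or if $\nu$ is the weight of a non-zero vector $w\in W$ with $\mu(\C w)=0$.

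\begin{lemma}\label{l.weights}
Let $\nu$ be admissible.
\begin{itemize}
\item[(1)] The convex hull of $\Omega\cup\{\nu\}$ does not contain $0$.
\item[(2)] A subset of $\Omega\cup\{\nu\}$ whose convex cone contains $\theta$ generates the group $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $\omega\in\Omega$ choose a unit weight vector $e_\omega$ in $E_1$ or $E_2$. Choose accordingly linearly independent vectors $v_\omega$ in $V$ or $V^*$ whose invariant pairings all vanish, and a metric making them orthonormal. If $\nu\notin\Omega$, let $w$ be a unit vector as in the definition; otherwise omit $w$. Then all points
$$z=\Big(tw,\ \sum t_\omega\,e_\omega\otimes v_\omega\Big)$$
lie in $\sZ$, and $\mathsf m(z)=|t|^2\nu+\sum|t_\omega|^2\omega$. If $\mathsf m(z)=0$, the orbit of $z$ is closed, so $z=0$. This proves (1). If $\mathsf m(z)=\theta$, then $z$ is semistable, so its stabilizer in $T$ is trivial by Lemma \ref{l.free}. This proves (2).
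\end{proof}

\begin{lemma}\label{l.group}
We have $H\simeq H_{a,b}$ with $a$ and $b$ coprime, and $\Omega$ contains the set $\Omega_0=\{\omega_{pq}\}$ of weights of $A\otimes B$.
\end{lemma}

\begin{proof}
The average of the Weyl group orbit of $\omega\in\Omega$ is $(\deg\omega)\theta$. By Lemma \ref{l.weights}, $\deg\omega>0$, and this orbit generates $\Lambda$. Hence $\deg\omega=1$, and the kernel of $\deg$ is the root lattice.

Take an irreducible summand of $E$. Its set of weights is a product $\prod\Omega_t$ over the simple factors of $H$. Applying Lemma \ref{l.weights}(2) to product subsets, we get:
\begin{itemize}
\item[$(*)$] if the convex hull of $\Omega'\subset\Omega_t$ contains $0$, then the differences of elements of $\Omega'$ generate the root lattice of the $t$-th factor.
\end{itemize}
An irreducible root system not of type A has a subsystem of full rank which generates a proper sublattice: delete a node with mark greater than one from the extended Dynkin diagram. An orbit of the Weyl group of this subsystem would contradict $(*)$. So all factors are of the form $\mathfrak{sl}(A_t)$.

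Put $a_t=\dim A_t$. The set $\Omega_t$ contains the weights of $\wedge^jA_t$ for some $0\le j<a_t$. If $j\notin\{1,a_t-1\}$, those among them which are orthogonal to the root $\epsilon_1-\epsilon_2$ have $0$ in their convex hull, against $(*)$. Replacing $A_t$ by its dual if necessary, we find that $\Omega$ contains the weights of $\bigotimes A_t$. They generate $\Lambda$, so this representation of $H$ is faithful.

Suppose that there are at least three factors. For $t=1,2,3$, declare a fraction $\tau_t\in[\frac13,\frac12]$ of the basis vectors of $A_t$ to be odd. Spread the masses
$$\tfrac12(\tau_1+\tau_2-\tau_3),\quad\tfrac12(\tau_1+\tau_3-\tau_2),\quad\tfrac12(\tau_2+\tau_3-\tau_1),\quad1-\tfrac12(\tau_1+\tau_2+\tau_3)$$
evenly over the weights of parities $110$, $101$, $011$ and $000$. These masses are non-negative, and the barycenter is $\theta$. But the weights used have even total parity, so they do not generate $\Lambda$. Thus there are at most two factors. Hence $H=H_{a,b}$, where $a$ or $b$ may be $1$, and $\Lambda$ is given by \eqref{e.lattice}.

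For $a'\le a$ and $b'\le b$, consider the linear form
$$\ell_{a',b'}=x_1+\dots+x_{a'}-y_1-\dots-y_{b'}.$$
By writing a block diagonal matrix with given row and column sums, we see that
\begin{itemize}
\item[$(**)$] a vector of $\Lambda\otimes\mathbb R$ with non-negative coordinates, on which $\ell_{a',b'}$ vanishes, lies in the cone spanned by $\Omega_0\cap\Ker\ell_{a',b'}$.
\end{itemize}
If $\gcd(a,b)>1$, some non-zero form $\ell_{a',b'}$ vanishes on $\theta$. This contradicts Lemma \ref{l.weights}(2).
\end{proof}

\begin{lemma}\label{l.admissible}
Every admissible weight of positive degree belongs to $\Omega_0$.
\end{lemma}

\begin{proof}
Let $\nu$ be such a weight. Let $t_0$ be the largest $t$ for which $\theta-t\nu$ has non-negative coordinates. By symmetry we may assume that $x_1(\theta-t_0\nu)=0$. Then $\theta$ is in the cone spanned by $\nu$ and $\Omega_0\cap\{x_1=0\}$. By Lemma \ref{l.weights}(2) we get $x_1(\nu)=1$, so $t_0=1/a$ and $x_p(\nu)\le1$ for all $p$.

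If $x_p(\nu)=1$ for some $p\ge2$, then $\theta$ is in the cone spanned by $\nu$ and $\Omega_0\cap\{x_1=x_p=0\}$. These weights lie in the hyperplane $x_1=x_p$, which is impossible. As $\deg\nu\ge1$, it follows that $\nu=(1,0,\dots,0;y)$ with $\sum y_q=1$.

Suppose that $\nu\notin\Omega_0$. Then $b\ge2$, and we may assume $y_1\le-1$. Put $a'=\lfloor a/b\rfloor+1\le a$ and $\ell=\ell_{a',1}$. Then $0<\ell(\theta)\le1/a$ and $\ell(\nu)\ge2$. So $t=\ell(\theta)/\ell(\nu)$ is less than $t_0$. By $(**)$ applied to $\theta-t\nu$, the vector $\theta$ is in the cone spanned by $\nu$ and $\Omega_0\cap\Ker\ell$. On the lattice generated by these weights, $\ell$ is divisible by $\ell(\nu)$. Since $\ell(\omega_{12})=1$, this contradicts Lemma \ref{l.weights}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.classical}]
\emph{Step 1: the module $W$.} By Lemma \ref{l.admissible}, $E$ is a sum of copies of $A\otimes B$. Hence $\sV=A\otimes B\otimes M_1$, where the $G$-module $M_1$ is a sum of $k/ab$ copies of $V$ and $V^*$. The weights of $\sQ$ lie in $\Omega_0+\Omega_0$.

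Let $\mu_d$ be the homogeneous part of $\mu$ of degree $d$. If $w\in W$ has weight $\nu$ and $\mu_d(w)\ne0$, then $d\nu\in\Omega_0+\Omega_0$. So either $d=1$ and $\deg\nu=2$, or $d=2$ and $\nu\in\Omega_0$. An irreducible submodule of $W$ of degree $\le0$ would have a weight whose coordinates are all $\le0$. This weight would be admissible, contradicting Lemma \ref{l.weights}(1). So all weights of $W$ have positive degree, and by Lemma \ref{l.admissible} all weights of $\Ker\mu_1$ lie in $\Omega_0$. Thus
$$W=(A\otimes B\otimes M_0)\oplus W_2,\qquad\mu(w_1,w_2)=\mu_2(w_1)+\mu_1(w_2),$$
where $W_2$ has degree $2$ and $\mu_1$ is injective on it.

Put $M=M_0\oplus M_1$, with $G$ acting trivially on $M_0$. Eliminating $w_2$, we identify $\sZ$ with a complete intersection in $A\otimes B\otimes M$. It is cut out by an $H$-module $I$ of $G$-invariant quadrics, with $\dim I=\operatorname{codim}\sZ$. We can write
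$$I=\bigoplus_{i\le a,\ j\le b}E_{ij}^*\otimes I_{ij},$$
where $I_{ij}$ is a space of $G$-invariant bilinear forms on $M$, symmetric if $i=j$ and skew otherwise. For each of these forms $M_0\perp M_1$. By Lemma \ref{l.free},
\begin{equation}\label{e.jac}
dq(\Phi)\ne0\quad\text{for all }\Phi\in\sZ^{ss}\text{ and all }q\in I\setminus\{0\}.
\end{equation}

We test this on the following matrices. Given non-zero $G$-submodules $M_{pq}\subset M_1$, there are linearly independent vectors $v_{pq}\in M_{pq}$ whose span is isotropic for all $G$-invariant forms. Indeed each $M_{pq}$ contains a copy of $V$ or $V^*$. For $\SL(V)$, take vectors with distinct indices from a basis of $V$ and its dual basis. Otherwise take distinct vectors from a basis of a maximal isotropic subspace. All matrices $(t_{pq}v_{pq})$ lie in $\sZ$, and Lemma \ref{l.pattern} applies to them.

\emph{Step 2: there is at most one form.} Every non-zero $\beta\in I_{ij}$ is non-degenerate on $M_1$. Otherwise we could take all $v_{pq}$ in its kernel, against \eqref{e.jac}.

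Suppose that $\beta\in I_{ij}$ and $\beta'\in I_{i'j'}$ are linearly independent in the direct sum of the spaces $I_{ij}$. After scaling $\beta'$, we may assume that $\delta=\beta-\beta'$ is degenerate on $M_1$. Its left and right kernels in $M_1$ are non-zero $G$-submodules. By the previous paragraph, $(i,j)\ne(i',j')$.

Assume $i=i'$ and $j\ne j'$, so that $b\ge2$. For $0\ne\zeta\in(\Sigma_iA)^*$, let $q(\Phi)$ be the value of $\zeta\otimes\delta$ on the first two columns of $\Phi$. This is a non-zero element of $I$. Choose the $v_{p1}$ in the left kernel of $\delta$ and the $v_{p2}$ in its right kernel. Then $dq$ vanishes at $(v_{pq})$, against \eqref{e.jac}. The case $i\ne i'$, $j=j'$ is the same, with rows instead of columns.

Assume $i\ne i'$ and $j\ne j'$. Then $a,b\ge2$, the two forms have the same symmetry, and $E_{ij}\oplus E_{i'j'}$ is the full symmetric or exterior square of $A\otimes B$. So the quadric $\beta(\Phi_{12},\Phi_{21})$ equals $(\xi+\xi')\otimes\beta$ for some $\xi\in E_{ij}^*$ and $\xi'\in E_{i'j'}^*$. Put $q=\xi\otimes\beta+\xi'\otimes\beta'\in I\setminus\{0\}$. At a matrix with entries in $\Ker\delta$, the quadrics $q$ and $\beta(\Phi_{12},\Phi_{21})$ have the same differential. So Lemma \ref{l.pattern}(3) contradicts \eqref{e.jac}.

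\emph{Step 3: conclusion.} If $I=0$, then $X=K_m(a,b)$ with $m\ge N>2k\ge2ab$.

Otherwise $I=E_{ij}^*\otimes\beta$ for a single form $\beta$, whose kernel lies in $M_0$. For $\Spin(V)$ and $\Symp(V)$ we have $m\ge N\ge6ab$. For $\SL(V)$, both $V$ and $V^*$ occur in $M_1$, so $k\ge2ab$ and $m\ge2N>8ab$.

Since $\Sigma_i\C^i\otimes\Sigma_j\C^j\ne0$, some non-zero $q\in I$ involves only the upper left $i\times j$ block of $\Phi$. Its differential vanishes whenever the entries of this block lie in $\Ker\beta$. So Lemma \ref{l.pattern}(2) and \eqref{e.jac} give $i/a+j/b>1$.

Suppose $a,b\ge2$. If $\Ker\beta\ne0$, we apply Lemma \ref{l.pattern}(3) with $v_{11}=v_{22}\in\Ker\beta$, and again contradict \eqref{e.jac}. So $\beta$ is non-degenerate, and $X=K^{ij}_m(a,b)$ with \eqref{e.ineq}. Suppose finally that, say, $a=1$. If $\dim\Ker\beta\ge j$, we apply Lemma \ref{l.pattern}(1) with the first $j$ entries in $\Ker\beta$ and get a contradiction. So $\dim\Ker\beta<j$, and $X$ is $\OG(b,m)$ or $\IG(b,m)$.
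\end{proof}

\section{Proof of the main theorem}

We recall the generic form of the local structure theorem of Brion, Luna and Vust (see \cite{Kn}, Section 2, or \cite{Ti}, Section 4).

\begin{theorem}\label{t.local}
Let a connected reductive group $G$ act on a smooth projective variety $X$. There are a parabolic subgroup $P$, with Levi decomposition $P=P_u\rtimes L$, and a locally closed $L$-stable subvariety $Z\subset X$, such that $P_u\times Z\to X$ is an open embedding and $[L,L]$ acts trivially on $Z$.
\end{theorem}

In particular, for $x\in Z$ we have an isomorphism of $[L,L]$-modules
\begin{equation}\label{e.tangent}
T_xX\simeq\fp_u\oplus(\text{trivial module}),\qquad\text{with }\ \fp_u\subset\fg/\fg_x\subset T_xX.
\end{equation}

\begin{lemma}\label{l.list}
Let $G$ be simple, and let $P\ne G$ be a parabolic subgroup with $4\dim G/P<\dim G$. Up to an automorphism of $G$, one of the following holds.
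\begin{itemize}
\item[(1)] $G/P$ is one of the homogeneous spaces in Theorem \ref{t.main}\,(a), with $G$ of type $D_r$, $r\ge5$, or of type $E$.
\item[(2)] $G=\SL_N$, the largest block of $L$ has size $N-k$, and \eqref{e.range} holds.
\item[(3)] $G=\Spin_N$ with $N\ge7$, or $G=\Symp_N$. The group $P$ stabilizes an isotropic flag whose largest member has dimension $k$, and $N\ge6k$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\SL_N$ and blocks of sizes $n_t$, the inequality reads $2\sum n_t^2>N^2+1$. So the largest block has size greater than $N/2$, and at least $3$.

Put $\varepsilon=1$ for $\Spin_N$ and $\varepsilon=-1$ for $\Symp_N$. Then $\dim G=N(N-\varepsilon)/2$ and $\dim G/P\ge k(N-k)-k(k+\varepsilon)/2$. Hence
$$(N-2k)(N-6k)>\varepsilon(N-4k).$$
This fails for $2k<N<6k$, and for $N=2k$ it forces $\varepsilon=1$. In the last case $P$ is maximal, since otherwise $\dim G/P\ge k(k-1)/2+k-1$, which is too large. Then we are in case (1) if $k\ge5$, and in case (3) after triality if $k=4$.

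For $G_2$ and $F_4$ we have $\dim G/P\ge5$ and $15$. For $E_6$, $E_7$ and $E_8$, the flag varieties not listed in (1) have dimension at least $21$, $42$ and $78$. All these values exceed $\frac14\dim G$.
\end{proof}

In the next two lemmas $X$ is a Fano manifold of Picard number one, $G$ is a simple group acting non-trivially on it, and $P,L,Z$ are given by Theorem \ref{t.local}.

\begin{lemma}\label{l.homogeneous}
In case (1) of Lemma \ref{l.list}, the variety $X$ is isomorphic to $G/P$.
\end{lemma}

\begin{proof}
Let $Q$ be the opposite parabolic subgroup, and let $x\in Z$. For $D_r/P_r$, $E_6/P_1$ and $E_7/P_7$, the $[L,L]$-modules $\fp_u$ and $\mathfrak q_u$ are irreducible, non-trivial and not isomorphic. So $\mathfrak q_u\subset\fg_x$ by \eqref{e.tangent}.

For $E_7/P_1$ and $E_8/P_8$, consider the grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ with $\fp_u=\fg_1\oplus\fg_2$. Under $\SL_2\times[L,L]$ we have $\fg_{-1}\oplus\fg_1=\C^2\otimes R$ with $R$ irreducible. By \eqref{e.tangent}, $\fg_x$ contains $\ell\otimes R$ for a line $\ell\subset\C^2$. After moving $x$ by $\SL_2$, it contains $\fg_{-1}$, which generates $\mathfrak q_u$.

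In all cases a general point of $X$ is fixed by a conjugate of $Q'=[Q,Q]$. So for some irreducible component $F$ of $X^{Q'}$, the proper map $G\times_QF\to X$ is surjective.

Suppose that $G$ has a fixed point $y$. By the slice theorem, $T_yX$ is a non-trivial $G$-module whose general vector is fixed by a maximal unipotent subgroup. Then $G$ acts transitively on the projectivization of a non-trivial irreducible quotient of $T_yX$. This is impossible for our groups. So $G$ has no fixed point.

Two distinct conjugates of $Q'$ generate $G$. Indeed they are normalized by a common maximal torus, and together with this torus they generate $G$, because $Q$ is maximal; so the subgroup they generate is normal. It follows that $G\times_QF\to X$ is bijective, hence an isomorphism. As the Picard number is one, $F$ is a point. Finally $G/Q\simeq G/P$ as varieties.
\end{proof}

\begin{lemma}\label{l.map}
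In cases (2) and (3) of Lemma \ref{l.list}, the hypothesis of Theorem \ref{t.classical} holds.
\end{lemma}

\begin{proof}
We have $V=V_0\oplus V'$, where the Lie algebra of $[L,L]$ contains the classical algebra $\fg_0$ of $V_0$. Here $\dim V_0=N-k\ge3$ in case (2), and $\dim V_0=N-2k$ in case (3). Let $x\in Z$, and decompose $\fg_x$ under $\fg_0$.

In case (3) we have $\fg=\fg_0\oplus(V_0\otimes V')\oplus(\text{trivial})$, and $V_0$ occurs $k$ times in $\fp_u$. By \eqref{e.tangent},
$$\fg_x=\fg_0\oplus(V_0\otimes R)\oplus\mathfrak c,$$
where $R\subset V'$ has codimension $k$ and $\mathfrak c$ centralizes $\fg_0$. Put $U=(V_0\oplus R)^\perp$, which has dimension $k$. The first two summands generate $\wedge^2U^\perp$, respectively $\Sym^2U^\perp$, and this algebra is $\fg(U)$.

In case (2), $V_0$ and $V_0^*$ occur $k_1$ and $k_2$ times in $\fp_u$, with $k_1+k_2=k$. Hence
$$\fg_x=\fg_0\oplus(V_0\otimes R_1)\oplus(R_2\otimes V_0^*)\oplus\mathfrak c,$$
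where $R_1\subset V'^*$ and $R_2\subset V'$ have codimensions $k_1$ and $k_2$. Put $U_1=(V_0^*\oplus R_1)^\perp$ and $U_2=(V_0\oplus R_2)^\perp$. The first three summands generate the traceless part of $U_2^\perp\otimes U_1^\perp$, which is $\fg(U)$.

In both cases $\fg(U)\subset\fg_x$. Moreover $\fg_x$ preserves $U$, because $\mathfrak c$ preserves the displayed summands. We claim that $U$ is the only point of $\BG$ with $\fg(U)\subset\fg_x$. Let $U'$ be another one. In case (3), a vector $u\in U\setminus U'$ gives
$$\dim\fg(U')u\ge N-k-1>k.$$
In case (2), by symmetry there is $u\in U_1\setminus U_1'$, and $\dim\fg(U')u\ge N-k_2-1>k_1$. Both inequalities contradict the fact that $\fg_x$ preserves $U$.

So the closed $G$-stable subset $\{(x,U)\mid\fg(U)\subset\fg_x\}$ of $X\times\BG$ has exactly one point over each point of the dense open set $P_uZ$. It therefore defines the required rational map.
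\end{proof}

\begin{proof}[Proof of Theorem \ref{t.orbits}]
Apply Theorem \ref{t.local}. We have $P\ne G$, since the action is non-trivial. The group $P_u$ has free orbits, so $4\dim G/P<\dim G$. We conclude by Lemmas \ref{l.list}, \ref{l.homogeneous}, \ref{l.map} and Theorem \ref{t.classical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
For the varieties in (a), the pair $(n,\dim\aut(X))$ is $(r(r-1)/2,\,r(2r-1))$, $(16,78)$, $(27,133)$, $(33,133)$ or $(57,248)$, so the inequality holds. For those in (b) it holds by Proposition \ref{p.examples}.

Conversely, assume $\dim\ared(X)>4n$. A maximal connected reductive subgroup of $\Aut(X)$ has a finite cover $C\times G_1\times\dots\times G_s$, with $C$ a torus and the $G_t$ simple. Apply Theorem \ref{t.local} to this group, and write $P=C\times\prod P_t$. The torus $C$ commutes with $P_u$, so it acts on $Z$ with finite kernel, and $\dim Z\ge\dim C$. Therefore
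$$\dim C+\sum\dim G_t>4n\ge4\dim C+4\sum\dim G_t/P_t.$$
Hence $4\dim G_t/P_t<\dim G_t$ for some $t$. On $P_uZ$, a maximal unipotent subgroup of $P_t$ has the same orbits as the unipotent radical of $P_t$. These have dimension $\dim G_t/P_t$. So Theorem \ref{t.orbits} applies to $G_t$, and Proposition \ref{p.examples} identifies $\ared(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.gaps}]
Consider a sequence with $n\to\infty$ along which $\dim\ared(X)\ge cn^2$ for some $c>0$. Its members are eventually in the table, since the ratio tends to zero for spinor varieties. Put $k=ab$. In every row we have $n\ge km/2$ and $\dim\ared(X)\le m^2$. So $k$ is bounded, and we may assume it is constant. Then $n=km+O(1)$, and the ratio tends to $1/k^2$ in the first row and to $1/(2k^2)$ in the others. These values are attained by $\Gr(k,m)$ and $\OG(k,m)$, and the value $0$ by the spinor varieties.
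\end{proof}

\end{document}
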